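\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{question}[proposition]{Question}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\subs}{\subseteq}
\newcommand{\lex}{\mathrm{lex}}
\numberwithin{equation}{section}
\begin{document}
\title[Unbalanced partition relations]{Successors of singular cardinals and unbalanced partition relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ordinary partition relations, scales, successor of singular cardinal}
\subjclass{03E02, 03E04}
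\begin{abstract}
We prove that $\mu^+\nrightarrow(\mu^+,\cf(\mu)+2)^2$ whenever $\mu$ is singular and $2^\mu=\mu^+$.
Thus, under GCH, the Erd\H{o}s--Rado relation $\mu^+\rightarrow(\mu^+,\cf(\mu)+1)^2$ is optimal for every
infinite~$\mu$. No assumption on $2^\mu$ is needed if $\mu$ is a strong limit that is not a limit of weakly
inaccessible cardinals. In particular, $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},\omega+2)^2$ whenever
$\aleph_\omega$ is a strong limit.
\end{abstract}
\maketitle

\section{Introduction}

This paper addresses a problem
about the ordinary partition relation: how far can the Erd\H{o}s--Dushnik--Miller theorem be extended at the
successor of a singular cardinal?

Recall that for a cardinal $\lambda$ and an ordinal $\gamma$, the relation $\lambda\rightarrow(\lambda,\gamma)^2$
says that every coloring of $[\lambda]^2$ with the colors $0$ and $1$ has either a $0$-homogeneous set of
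cardinality $\lambda$ or a $1$-homogeneous set of order-type $\gamma$. Erd\H{o}s and Rado (see \cite{ehmr,rt})
proved that
\begin{equation}
\label{er}
\mu^+\rightarrow(\mu^+,\tau+1)^2
\end{equation}
for every infinite cardinal $\mu$, where $\tau$ is the least cardinal with $\mu^\tau>\mu$. If GCH holds, or if
$\mu$ is a strong limit, then $\tau=\cf(\mu)$. Raghavan and Todor\v{c}evi\'c \cite[Question~6]{rt} ask when
$\tau+1$ can be raised to $\tau+2$.

For regular $\mu$, Hajnal~\cite{hajnal} showed in 1960 that $2^\mu=\mu^+$ implies
$\mu^+\nrightarrow(\mu^+,\mu+2)^2$, and under GCH this answers the question. Todor\v{c}evi\'c obtained the same
negative relation for singular $\mu$ (see \cite{bht,rt}), but there it says nothing about the ordinals from
$\cf(\mu)+2$ to $\mu+1$. It is shown in~\cite{rt} that (\ref{er}) is optimal if there is a $\mu^+$-Suslin tree.
Without such a tree the singular case was left open, even for $\mu=\aleph_\omega$ under GCH.

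Our subject is therefore the statement
\begin{equation}
\label{goal}
\mu^+\nrightarrow(\mu^+,\cf(\mu)+2)^2
\end{equation}
for singular $\mu$. We prove it in each of the following situations:
\begin{itemize}
\item $2^\mu=\mu^+$ (Theorem~\ref{gchthm});
\item $\mu$ is a strong limit, and is not a limit of weakly inaccessible cardinals (Theorem~\ref{slthm});
\item $\mu=\aleph_\omega$, and the bounding number $\mathfrak{b}(\aleph_n)$ is at most $\aleph_{\omega+1}$ for
infinitely many~$n$ (Theorem~\ref{omegathm}).
\end{itemize}
The first of these settles the question under GCH. We do not know whether (\ref{goal}) holds for all singular
$\mu$ in ZFC; the cases that remain are described at the end of the paper.

As in~\cite{es}, we use a scale to select a parameter. Eisworth and Shelah give each ordinal many ladders instead of one,
and they color a pair by first consulting a scale to decide which ladders are to be used. One can then find the
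right ladders after an unbounded set has been presented, and only afterwards look for a pair at which the scale
selects them. The proof of Theorem~\ref{mainthm} proceeds in the same order. In place of ladders we have sets too thin to
contain a $1$-homogeneous set of type $\cf(\mu)$, and our selection is locally constant, so that it does not create
long $1$-homogeneous sets.

Several other ingredients are also borrowed. Comparing a well-order with a lexicographic order goes back to
Sierpi\'nski. Making the neighbors of a point converge to that point is familiar from~\cite{jkr}
and~\cite{ppit}, and a convergence argument like that of Lemma~\ref{cliquelemma} occurs in~\cite{rt}. Lifting
colorings along a scale is a method of Todor\v{c}evi\'c~\cite{acta} and Shelah~\cite{cardarith}, which Garti, Hayut
and Shelah~\cite{ghs} have applied to a different unbalanced relation. The free sequences of Section~3 are a weak
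form of Shelah's principle $\mathrm{ADS}_\mu$ (see~\cite{cfm}).

The rest of this section sets up notation and records some facts about scales. Throughout, unless we say otherwise,
$\mu$ is singular, $\kappa=\cf(\mu)$, and $\lambda=\mu^+$. By $\vec\mu=\langle\mu_i:i<\kappa\rangle$ we always
mean a strictly increasing sequence of regular cardinals above $\kappa$ with supremum $\mu$. For $0<\alpha<\lambda$
we fix a surjection $\pi_\alpha:\mu\rightarrow\alpha$, and we put
\begin{equation}
e^i_\alpha=\pi_\alpha\bigl[\textstyle\sup_{j<i}\mu_j\bigr]\qquad(i<\kappa).
\end{equation}
We let $e^i_0=\emptyset$. The sets $e^i_\alpha$ increase with $i$, their union is $\alpha$, and
$|e^i_\alpha|<\mu_i$. For functions on $\kappa$, we write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i$.

\begin{definition}
A pair $(\vec\mu,\vec f)$ is a {\em scale for $\mu$} if $\vec f=\langle f_\alpha:\alpha<\lambda\rangle$ is
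$<^*$-increasing and $<^*$-cofinal in $\prod_{i<\kappa}\mu_i$. The scale is {\em narrow} if
$|\prod_{j<i}\mu_j|<\mu_i$ for all $i<\kappa$.
\end{definition}

Shelah~\cite[Chapter~II]{cardarith} proved that every singular cardinal has a scale. The restriction of a scale to
an unbounded set of coordinates is again a scale. If $\kappa=\omega$ then all scales are narrow, and if $\mu$ is a
strong limit then every scale has a narrow restriction.

\begin{definition}
A {\em branch sequence} is a sequence $\vec b=\langle b_\alpha:\alpha<\lambda\rangle$ of distinct elements of
$\prod_{i<\kappa}\mu_i$. A {\em node of length $i$}, where $i<\kappa$, is an element of $\prod_{j<i}\mu_j$.
Given $\vec b$, we use the following terminology.
\begin{enumerate}
\item For $\alpha\neq\beta$, $\Delta(\alpha,\beta)$ is the least $i$ with $b_\alpha(i)\neq b_\beta(i)$.
\item For a node $s$, $[s]=\{\alpha<\lambda:s\subs b_\alpha\}$.
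\item A node $s$ of length $i$ {\em splits} a set $X\subs\lambda$ if $\{b_\alpha(i):\alpha\in X\cap[s]\}$ is
unbounded in $\mu_i$.
\item A set $X\subs\lambda$ is {\em thin} if for some $i<\kappa$ the map $\alpha\mapsto b_\alpha\restr i$ is
one-to-one on~$X$.
\end{enumerate}
We call $\vec b$ {\em splitting} if there are at most $\mu$ nodes and the following holds for every unbounded
$A\subs\lambda$: for all sufficiently large $\alpha\in A$, the node $b_\alpha\restr i$ splits $A$ for all
sufficiently large $i<\kappa$.
\end{definition}

\begin{lemma}
\label{basic}
Let $\vec b$ be a branch sequence.
\begin{enumerate}
\item If a node of length $i$ splits a union of fewer than $\mu_i$ sets, then it splits one of them.
\item If there are at most $\mu$ nodes and $A\subs\lambda$, then there is a non-zero $\delta<\lambda$ such that
every node splitting $A$ also splits $A\cap\delta$.
\end{enumerate}
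\end{lemma}
\begin{proof}
Part (1) holds because $\mu_i$ is regular. For (2), take $\delta$ above $\min(A\cap[t])$ for every node $t$ with
$A\cap[t]\neq\emptyset$.
\end{proof}

\begin{lemma}
\label{scalelemma}
Let $(\vec\mu,\vec f)$ be a narrow scale, and let $\vec b$ be a branch sequence with $f_\alpha(i)\leq b_\alpha(i)$
for all $\alpha$ and $i$. Then $\vec b$ is splitting.
\end{lemma}
\begin{proof}
There are fewer than $\mu_i$ nodes of length $i$, and so at most $\mu$ nodes in all. Given an unbounded
$A\subs\lambda$, it also follows that
\begin{equation*}
g(i)=\sup\{b_\alpha(i):\alpha\in A\text{ and $b_\alpha\restr i$ does not split $A$}\}
\end{equation*}
is less than $\mu_i$. For all sufficiently large $\alpha$ we have $g<^*f_\alpha$, hence $g<^*b_\alpha$. If
$\alpha\in A$ and $g(i)<b_\alpha(i)$, then $b_\alpha\restr i$ splits $A$.
\end{proof}

\section{Guessing}

In this section we prove (\ref{goal}) in the cases where enough of an arbitrary subset of $\lambda$ can be guessed
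in advance. All of our colorings will be presented by naming, for each $\alpha$, the set $N(\alpha)$ of those
$x<\alpha$ for which $\{x,\alpha\}$ has color~$1$. We start with a condition that excludes $1$-homogeneous sets of
type $\kappa+2$.

\begin{definition}
\label{admdef}
Let $\vec b$ be a branch sequence. A sequence $\langle N(\alpha):\alpha<\lambda\rangle$ with
$N(\alpha)\subs\alpha$ is {\em admissible} if for every $\alpha<\lambda$,
\begin{enumerate}
\item $b_\alpha<_{\lex}b_x$ for all $x\in N(\alpha)$, and
\item $N(\alpha)\cap[(b_\alpha\restr i)^\frown\langle\nu\rangle]$ is thin whenever $i<\kappa$, $\nu<\mu_i$, and
$\nu\neq b_\alpha(i)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lexlemma}
Let $i<\kappa$. Any lexicographically non-increasing sequence $\langle u_\zeta:\zeta<\kappa\rangle$ in
${}^i\mu$ is eventually constant. So is any lexicographically non-decreasing sequence
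$\langle u_\zeta:\zeta<\lambda\rangle$ in ${}^i\mu$.
\end{lemma}
\begin{proof}
In both cases we show by induction on $j\leq i$ that $u_\zeta\restr j$ is eventually constant. At limit stages we
use that the length of the sequence is a regular cardinal greater than $i$. Once $u_\zeta\restr j$ has stabilized,
the values $u_\zeta(j)$ form either a non-increasing sequence of ordinals, or a non-decreasing $\lambda$-sequence
of ordinals below $\mu$. Either way, they stabilize too.
\end{proof}

\begin{lemma}
\label{cliquelemma}
Suppose $\langle N(\alpha):\alpha<\lambda\rangle$ is admissible, and every unbounded $A\subs\lambda$ has an element
$\alpha$ with $N(\alpha)\cap A\neq\emptyset$. Then $\lambda\nrightarrow(\lambda,\kappa+2)^2$.
\end{lemma}
\begin{proof}
For $x<\alpha$, give $\{x,\alpha\}$ color $1$ if and only if $x\in N(\alpha)$. By assumption there is no
$0$-homogeneous set of cardinality $\lambda$. Suppose $\langle x_\zeta:\zeta<\kappa+2\rangle$ is the increasing
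enumeration of a $1$-homogeneous set.

The sequence $\langle b_{x_\zeta}:\zeta<\kappa\rangle$ is lexicographically decreasing. By Lemma~\ref{lexlemma},
there is a $b\in\prod_{i<\kappa}\mu_i$ such that for each $i<\kappa$,
\begin{equation}
\label{conv}
b_{x_\zeta}\restr i=b\restr i\text{ for all sufficiently large }\zeta<\kappa.
\end{equation}
Choose $\alpha\in\{x_\kappa,x_{\kappa+1}\}$ with $b_\alpha\neq b$, and let $i$ be least with
$b_\alpha(i)\neq b(i)$. The set $N(\alpha)\cap[b\restr(i+1)]$ is thin, so for some $j<\kappa$ the map
$x\mapsto b_x\restr j$ is one-to-one on it. But by (\ref{conv}), for all sufficiently large $\zeta<\kappa$ the
ordinal $x_\zeta$ lies in this set and satisfies $b_{x_\zeta}\restr j=b\restr j$. This is a contradiction.
\end{proof}

The next proposition says how much guessing we need.

\begin{proposition}
\label{guessprop}
Let $\vec b$ be a branch sequence, and for $\alpha<\lambda$ and $i<\kappa$ let $\mathcal X(\alpha,i)$ be a family
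of fewer than $\mu_i$ subsets of $\alpha$. Suppose that for every unbounded $A\subs\lambda$ there are
$\alpha\in A$, $i<\kappa$, and $X\in\mathcal X(\alpha,i)$ such that $X\subs A$ and $b_\alpha\restr i$ splits $X$.
Then $\lambda\nrightarrow(\lambda,\kappa+2)^2$.
\end{proposition}
\begin{proof}
Fix $\alpha$ and $i$. For each $X\in\mathcal X(\alpha,i)$ that is split by $b_\alpha\restr i$, pick an
$x\in X\cap[b_\alpha\restr i]$ with $b_x(i)>b_\alpha(i)$. There are fewer than $\mu_i$ sets $X$ to consider, and
$\mu_i$ possible values of $b_x(i)$ for each, so we can arrange that different sets yield different values.

Let $N(\alpha)$ consist of all the ordinals picked for $\alpha$, as $i$ ranges over $\kappa$. An ordinal $x$ picked
for $\alpha$ and $i$ satisfies $\Delta(x,\alpha)=i$ and $b_\alpha<_{\lex}b_x$. It follows that each of the sets in
Definition~\ref{admdef}(2) has at most one element, and so $\langle N(\alpha):\alpha<\lambda\rangle$ is admissible.
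If $A$, $\alpha$, and $X$ are as in the hypothesis, then $N(\alpha)$ meets $X$ and therefore meets $A$. Now apply
Lemma~\ref{cliquelemma}.
\end{proof}

\begin{theorem}
\label{gchthm}
If $\mu$ is singular and $2^\mu=\mu^+$, then $\mu^+\nrightarrow(\mu^+,\cf(\mu)+2)^2$.
\end{theorem}
\begin{proof}
We distinguish two cases.

\medskip
\noindent{\sf Case 1: $\mu^\tau>\mu$ for some $\tau<\kappa$.}
\medskip

Take distinct $u_\alpha\in{}^\tau\mu$ for $\alpha<\lambda$, and give a pair $x<\alpha$ color $1$ if and only if
$u_\alpha<_{\lex}u_x$. By Lemma~\ref{lexlemma}, this Sierpi\'nski coloring already witnesses
$\lambda\nrightarrow(\lambda,\kappa)^2$.

\medskip
\noindent{\sf Case 2: $\mu^{<\kappa}=\mu$.}
\medskip

Fix any $\vec\mu$. There are $\mu$ nodes, so we may let $\langle\varphi_\xi:\xi<\lambda\rangle$ list the functions
that assign, for every $i$, an ordinal below $\mu_i$ to each node of length $i$. By recursion on $\alpha$, and for
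fixed $\alpha$ by recursion on $i$, choose $b_\alpha(i)<\mu_i$ so that
\begin{equation}
\label{luzin}
b_\alpha(i)>\max\{b_\xi(i),\varphi_\xi(b_\alpha\restr i)\}\text{ for all }\xi\in e^i_\alpha.
\end{equation}
The $b_\alpha$ are $<^*$-increasing, hence distinct.

To see that $\vec b$ is splitting, let $A$ be unbounded in $\lambda$. There is a $\xi$ such that
$\varphi_\xi(s)=\sup\{b_\beta(i):\beta\in A\cap[s]\}$ whenever $s$ is a node, of length $i$ say, that does not split
$A$. If $\alpha\in A$ and $\xi\in e^i_\alpha$, then (\ref{luzin}) shows that $b_\alpha\restr i$ must split $A$.
This applies to each $\alpha\in A$ above $\xi$, for all sufficiently large $i$.

Next let $\langle X_\xi:\xi<\lambda\rangle$ list the bounded subsets of $\lambda$, and define
\begin{equation*}
\mathcal X(\alpha,i)=\{X_\xi\cap\alpha:\xi\in e^i_\alpha\}.
\end{equation*}
Given an unbounded $A$, take $\delta$ as in Lemma~\ref{basic}(2), and $\xi$ with $X_\xi=A\cap\delta$. Choose
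$\alpha\in A$ above $\delta$ and $\xi$ such that $b_\alpha\restr i$ splits $A$ for all sufficiently large $i$.
For all sufficiently large $i$, the set $A\cap\delta$ then belongs to $\mathcal X(\alpha,i)$ and is split by
$b_\alpha\restr i$. Proposition~\ref{guessprop} finishes the proof.
\end{proof}

When $\mu$ is a strong limit, we can make do with less than a list of all bounded subsets of $\lambda$.

\begin{definition}
A {\em slalom} (for $\vec\mu$) is a function $S$ on $\kappa$ with $S(i)\in[\mu]^{<\mu_i}$ for all $i$. It
{\em catches} a function $h:\kappa\rightarrow\mu$ if $h(i)\in S(i)$ for all sufficiently large $i$. We say that
$\vec\mu$ has the {\em catching property} if there are slaloms $S_\xi$ ($\xi<\lambda$) such that every
$h:\kappa\rightarrow\mu$ is caught by one of them.
\end{definition}

\begin{theorem}
\label{catchthm}
Suppose $\mu$ is a singular strong limit, $(\vec\mu,\vec f)$ is a narrow scale for $\mu$, and $\vec\mu$ has the
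catching property. Then $\mu^+\nrightarrow(\mu^+,\cf(\mu)+2)^2$.
\end{theorem}
\begin{proof}
Put $\vec b=\vec f$; this is splitting by Lemma~\ref{scalelemma}. Let $\langle S_\xi:\xi<\lambda\rangle$ witness the
catching property, and let $\langle z_\eta:\eta<\mu\rangle$ list the bounded subsets of $\mu$. Define
\begin{equation*}
\mathcal X(\alpha,i)=\{\pi_\delta[z_\eta]:\delta,\xi\in e^i_\alpha,\ \delta>0,\text{ and }\eta\in S_\xi(i)\}.
\end{equation*}
Since $\mu_i$ is regular, this is a family of fewer than $\mu_i$ subsets of $\alpha$.

Let $A$ be unbounded in $\lambda$, and take $\delta$ as in Lemma~\ref{basic}(2). The set $A\cap\delta$ is the union
of the sets $A\cap\pi_\delta[\mu_j]$ for $j<\kappa$. By Lemma~\ref{basic}(1), for each $\alpha\in A$ there is a
function $k_\alpha:\kappa\rightarrow\kappa$ such that for all $i$,
\begin{equation}
\label{keq}
b_\alpha\restr i\text{ splits }A\Longrightarrow b_\alpha\restr i\text{ splits }A\cap\pi_\delta[\mu_{k_\alpha(i)}].
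\end{equation}
As $2^\kappa<\lambda$, there are a function $k$ and an unbounded $B\subs A$ with $k_\alpha=k$ for all
$\alpha\in B$. Choose $h:\kappa\rightarrow\mu$ so that
\begin{equation*}
z_{h(i)}=\{\rho<\mu_{k(i)}:\pi_\delta(\rho)\in A\},
\end{equation*}
and let $S_\xi$ catch $h$.

Now take $\alpha\in B$ above $\delta$ and $\xi$ such that $b_\alpha\restr i$ splits $A$ for all sufficiently large
$i$. Fix $i$ so large that $b_\alpha\restr i$ splits $A$, that $\delta,\xi\in e^i_\alpha$, and that
$h(i)\in S_\xi(i)$. Then
\begin{equation*}
X=\pi_\delta[z_{h(i)}]=A\cap\pi_\delta[\mu_{k(i)}]
\end{equation*}
belongs to $\mathcal X(\alpha,i)$, and $b_\alpha\restr i$ splits $X$ by (\ref{keq}). Thus
Proposition~\ref{guessprop} applies.
\end{proof}

\section{Parameterized Families}

The preceding section relied on guessing {\em subsets} of a given set $A$. Here we aim only for thin sets that
{\em meet} $A$ substantially. The following definition is our counterpart of the generalized $C$-sequences
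of~\cite{es}, with thin sets in the place of ladders.

\begin{definition}
\label{capdef}
Let $\vec b$ be a branch sequence. A {\em parameterized family} is a family
$\bar Z=\langle Z^j_\xi:\xi<\lambda,\ j<\mu\rangle$ of thin subsets of $\lambda$. An ordinal $\xi$ {\em captures}
$A\subs\lambda$ if for every $i<\kappa$ and every node $s$ of length $i$,
\begin{equation}
s\text{ splits }A\Longrightarrow(\exists j<\mu_i)\,[\,s\text{ splits }A\cap Z^j_\xi\,].
\end{equation}
The family is {\em capturing} if every unbounded subset of $\lambda$ is captured by some $\xi<\lambda$.
\end{definition}

We give two constructions of capturing families. The first is available precisely when Theorem~\ref{catchthm} lets
us down, that is, when the catching property fails.

\begin{definition}
A sequence $\langle g_x:x<\lambda\rangle$ of functions from $\kappa$ to $\mu$ is a {\em free sequence for $\mu$} if
each $\xi<\lambda$ can be written as $\bigcup_{j<\kappa}Y^j_\xi$ in such a way that $x\mapsto g_x(j)$ is one-to-one
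on $Y^j_\xi$ for every $j<\kappa$.
\end{definition}

\begin{lemma}
\label{freelemma}
If some $\vec\mu$ fails to have the catching property, then there is a free sequence for $\mu$.
\end{lemma}
\begin{proof}
We choose $g_x$ by recursion on $x<\lambda$. Given $g_y$ for $y<x$, define for each $\xi<\lambda$ a slalom
$S_{\xi,x}$ by
\begin{equation*}
S_{\xi,x}(j)=\{g_y(j):y\in e^j_\xi\cap x\},
\end{equation*}
and let $g_x$ be a function caught by none of these $\lambda$ slaloms. When the recursion is complete, put
\begin{equation*}
Y^j_\xi=\{x\in e^j_\xi:g_x(j)\notin S_{\xi,x}(j)\}.
\end{equation*}
If $x<\xi$, then $x\in e^j_\xi$ for all sufficiently large $j$, while $g_x(j)\notin S_{\xi,x}(j)$ for unboundedly
many $j$. Hence $\xi=\bigcup_{j<\kappa}Y^j_\xi$. If $y<x$ are both in $Y^j_\xi$, then $g_y(j)$ belongs to
$S_{\xi,x}(j)$ and $g_x(j)$ does not, so the two values differ.
\end{proof}

\begin{proposition}
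\label{freeprop}
Suppose there is a free sequence for $\mu$, and $(\vec\mu,\vec f)$ is any narrow scale for $\mu$. Then there is a
splitting branch sequence in $\prod_{i<\kappa}\mu_i$ that admits a capturing family.
\end{proposition}
\begin{proof}
Let $\langle g_x:x<\lambda\rangle$ be free, as witnessed by the sets $Y^j_\xi$. For each $x$, choose a strictly
increasing $\ell_x:\kappa\rightarrow\kappa$ with $g_x(j)<\mu_{\ell_x(j)}$ for all $j$. Define
$g'_x\in\prod_{i<\kappa}\mu_i$ by setting $g'_x(\ell_x(j))=g_x(j)$, and $g'_x(i)=0$ for $i$ outside the range of
$\ell_x$. Let $b_x(i)$ be the value of the G\"odel pairing function at $(f_x(i),g'_x(i))$. Then
$f_x(i)\leq b_x(i)<\mu_i$, and the $b_x$ are distinct because the $f_x$ are. By Lemma~\ref{scalelemma}, $\vec b$ is
splitting.

For $j,\ell<\kappa$, the map $x\mapsto b_x(\ell)$ is one-to-one on $\{x\in Y^j_\xi:\ell_x(j)=\ell\}$. Each
$\xi<\lambda$ is therefore a union of $\kappa$ thin sets. List them as $\langle Z^j_\xi:j<\kappa\rangle$, and let
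$Z^j_\xi=\emptyset$ for $\kappa\leq j<\mu$.

Given an unbounded $A$, take $\delta$ as in Lemma~\ref{basic}(2). A node that splits $A$ also splits
$A\cap\delta=\bigcup_{j<\kappa}(A\cap Z^j_\delta)$, and so by Lemma~\ref{basic}(1) it splits $A\cap Z^j_\delta$ for
some $j<\kappa$. Since $\kappa<\mu_0$, the ordinal $\delta$ captures $A$.
\end{proof}

The second construction is needed only when $\mu=\aleph_\omega$ is not a strong limit. For regular $\theta$, we
write $\mathfrak b(\theta)$ for the least size of a family $H\subs{}^\theta\theta$ with the property that for each
$u\in{}^\theta\theta$, some $h\in H$ satisfies $u(\rho)<h(\rho)$ for unboundedly many $\rho<\theta$. Clearly
$\mathfrak b(\theta)\leq2^\theta$, and we may take the members of $H$ to be non-decreasing.

\begin{proposition}
\label{boundprop}
Let $\mu=\aleph_\omega$. Suppose $\cf([\lambda]^{\aleph_m},\subs)=\lambda$ for all $m<\omega$, and
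$\mathfrak b(\mu_i)\leq\lambda$ for all $i<\omega$. Then every branch sequence in $\prod_{i<\omega}\mu_i$ admits a
capturing family.
\end{proposition}
\begin{proof}
Write $\mu_i=\sigma_i^+$. Let $H_i$ be a family of non-decreasing functions witnessing
$\mathfrak b(\mu_i)\leq\lambda$. Let $\mathcal Y_i$ be a family of $\lambda$ functions from $\mu_i$ to $\lambda$
such that each subset of $\lambda$ of size at most $\mu_i$ is contained in the range of one of them.

Let $P$ be the set of triples $p=(i,y,h)$ with $i<\omega$, $y\in\mathcal Y_i$, and $h\in H_i$. For such a triple
and for $\nu<\mu_i$, the set $y[h(\nu)]=\{y(\eta):\eta<h(\nu)\}$ has size at most $\sigma_i$. We can thus fix a
family $\mathcal G_p$ of at most $\sigma_i$ functions from $\mu_i$ to $\lambda$ such that
\begin{equation}
\label{Geq}
y[h(\nu)]\subs\{G(\nu):G\in\mathcal G_p\}\text{ for all }\nu<\mu_i.
\end{equation}
For $G\in\mathcal G_p$, the set
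\begin{equation*}
Z(G)=\{x<\lambda:G(b_x(i))=x\}
\end{equation*}
is thin, since $x\mapsto b_x(i)$ is one-to-one on it.

As $|P|=\lambda$, there are countable sets $Q_\xi\subs P$ ($\xi<\lambda$) such that every countable subset of $P$ is
contained in one of them. For each $\xi$ and $i$, there are at most $\sigma_i$ sets $Z(G)$ with $G\in\mathcal G_p$
for some $p\in Q_\xi$ whose first coordinate is $i$. We list these among the sets $Z^j_\xi$ with
$\sigma_i\leq j<\sigma_i+\sigma_i$ (ordinal sum), and leave all other $Z^j_\xi$ empty. The intervals used here are
pairwise disjoint, and the $i$th one lies below~$\mu_i$.

Now let $A$ be unbounded in $\lambda$. Fix $i<\omega$ for the moment, and let $\Sigma_i$ be the set of nodes of
length $i$ that split $A$. Note that $|\Sigma_i|<\mu_i$. For $s\in\Sigma_i$ and $\rho<\mu_i$, choose
$x(s,\rho)\in A\cap[s]$ with $b_{x(s,\rho)}(i)\geq\rho$. Take $y_i\in\mathcal Y_i$ whose range contains all of these
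ordinals. For each $\rho<\mu_i$ there is a $u(\rho)<\mu_i$ such that
\begin{equation*}
\{x(s,\rho):s\in\Sigma_i\}\subs y_i[u(\rho)].
\end{equation*}
Take $h_i\in H_i$ for which $R_i=\{\rho<\mu_i:u(\rho)<h_i(\rho)\}$ is unbounded in $\mu_i$, and put
$p_i=(i,y_i,h_i)$.

Choose $\xi$ with $\{p_i:i<\omega\}\subs Q_\xi$. To see that $\xi$ captures $A$, let $s\in\Sigma_i$. Suppose
$\rho\in R_i$, and write $x=x(s,\rho)$ and $\nu=b_x(i)$. Then $u(\rho)<h_i(\rho)\leq h_i(\nu)$, so
$x\in y_i[h_i(\nu)]$. By (\ref{Geq}), $x\in Z(G)$ for some $G\in\mathcal G_{p_i}$. Since $R_i$ is unbounded, $s$
splits $\bigcup\{A\cap Z(G):G\in\mathcal G_{p_i}\}$. By Lemma~\ref{basic}(1) it splits a single $A\cap Z(G)$, and
this $Z(G)$ is $Z^j_\xi$ for some $j<\mu_i$.
\end{proof}

A capturing family does not tell us how to define $N(\alpha)$. Both $\xi$ and $j$ depend on the unknown set $A$, and
if $\alpha$ were to use all of the sets $Z^j_\xi$ at once we would lose admissibility. The next section lets the
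pair being colored make the choice.

\section{The main theorem}

For a regular cardinal $\theta$, the relation $\theta\nrightarrow[\theta;\theta]^2_\theta$ asserts that there is a
$c:[\theta]^2\rightarrow\theta$ such that for any unbounded $W_0,W_1\subs\theta$, every color occurs as
$c(\nu_0,\nu_1)$ for some $\nu_0\in W_0$ and $\nu_1\in W_1$ with $\nu_0<\nu_1$. The following objects are fixed for
the whole of this section:

\begin{itemize}
\item a singular cardinal $\mu$, with $\kappa=\cf(\mu)$ and $\lambda=\mu^+$
\medskip
\item a splitting branch sequence $\vec b$ in $\prod_{i<\kappa}\mu_i$
\medskip
\item a capturing family $\bar Z=\langle Z^j_\xi:\xi<\lambda,\ j<\mu\rangle$ for $\vec b$
\medskip
\item for each $i<\kappa$, a witness $c_i$ to $\mu_i\nrightarrow[\mu_i;\mu_i]^2_{\mu_i}$, whose set of colors we
take to be $\mu_i\times\mu_i$.
\end{itemize}

\begin{definition}
\label{colordef}
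Suppose $x<\alpha<\lambda$, and let $i=\Delta(x,\alpha)$. If $b_x(i)<b_\alpha(i)$, then $x\notin N(\alpha)$.
Otherwise, let
\begin{equation}
(\rho,j)=c_i(b_\alpha(i),b_x(i)),
\end{equation}
and declare that
\begin{equation}
x\in N(\alpha)\Longleftrightarrow x\in Z^j_{\pi_\alpha(\rho)}.
\end{equation}
\end{definition}

Informally, the place where the two branches part supplies directions for a walk of two steps. The parameter $\rho$
takes us from $\alpha$ to $\xi=\pi_\alpha(\rho)$, and the parameter $j$ names the thin set at $\xi$ to be used next.
The pair receives color $1$ if this second step can land on $x$.

\begin{theorem}
\label{mainthm}
Under the assumptions of this section, $\lambda\nrightarrow(\lambda,\kappa+2)^2$.
\end{theorem}
\begin{proof}
We verify the two hypotheses of Lemma~\ref{cliquelemma} for the sets $N(\alpha)$ of Definition~\ref{colordef}.

\begin{claim}
The sequence $\langle N(\alpha):\alpha<\lambda\rangle$ is admissible.
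\end{claim}
\begin{proof}
Condition (1) of Definition~\ref{admdef} is built into the definition of $N(\alpha)$. For (2), let
$t=(b_\alpha\restr i)^\frown\langle\nu\rangle$ with $\nu\neq b_\alpha(i)$. Every $x\in[t]$ satisfies
$\Delta(x,\alpha)=i$ and $b_x(i)=\nu$. So if $N(\alpha)\cap[t]$ is non-empty, then $\nu>b_\alpha(i)$, and all of its
members are assigned the same pair $(\rho,j)=c_i(b_\alpha(i),\nu)$. Thus $N(\alpha)\cap[t]$ is a subset of the thin
set $Z^j_{\pi_\alpha(\rho)}$.
\end{proof}

\begin{claim}
If $A\subs\lambda$ is unbounded, then $N(\alpha)\cap A\neq\emptyset$ for some $\alpha\in A$.
\end{claim}
\begin{proof}
Let $\xi$ capture $A$. There are at most $\mu$ nodes, so each thin set has size at most $\mu$. Hence there is a
$\gamma$ with $\xi<\gamma<\lambda$ and $\bigcup_{j<\mu}Z^j_\xi\subs\gamma$. Every $\alpha\geq\gamma$ has $\xi$ in
the range of $\pi_\alpha$, and so for some $\rho<\mu$ the set
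\begin{equation*}
B=\{\alpha\in A\setminus\gamma:\pi_\alpha(\rho)=\xi\}
\end{equation*}
is unbounded in $\lambda$.

Since $\vec b$ is splitting, there are an $i<\kappa$ with $\rho<\mu_i$ and a node $s$ of length $i$ that splits $B$.
Then $s$ splits $A$ as well, so there is a $j<\mu_i$ such that $s$ splits $A\cap Z^j_\xi$. In other words, both
\begin{equation*}
W_0=\{b_\alpha(i):\alpha\in B\cap[s]\}\quad\text{and}\quad W_1=\{b_x(i):x\in A\cap Z^j_\xi\cap[s]\}
\end{equation*}
are unbounded in $\mu_i$.

We now know which parameters we want, and it remains to find a pair that selects them. By the choice of $c_i$, there
are $\alpha\in B\cap[s]$ and $x\in A\cap Z^j_\xi\cap[s]$ such that
\begin{equation*}
b_\alpha(i)<b_x(i)\quad\text{and}\quad c_i(b_\alpha(i),b_x(i))=(\rho,j).
\end{equation*}
We have $x<\gamma\leq\alpha$, $\Delta(x,\alpha)=i$, and $\pi_\alpha(\rho)=\xi$. Therefore $x\in N(\alpha)$.
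\end{proof}

The theorem follows from the two claims and Lemma~\ref{cliquelemma}.
\end{proof}

\section{Conclusions}

We now assemble the pieces. Theorem~\ref{gchthm}, together with (\ref{er}) and Hajnal's theorem for regular
cardinals, gives a complete answer under GCH.

\begin{corollary}
Assume GCH. For every infinite cardinal $\mu$ and every ordinal $\gamma$,
\begin{equation*}
\mu^+\rightarrow(\mu^+,\gamma)^2\Longleftrightarrow\gamma\leq\cf(\mu)+1.
\end{equation*}
\end{corollary}

Theorem~\ref{gchthm} applies in situations where there are no Suslin trees to be had. For instance, if $\mu$ is a
singular limit of strongly compact cardinals, then $2^\mu=\mu^+$ by Solovay's theorem, while $\mu^+$ has the tree
property~\cite{ms}.

To use Theorem~\ref{mainthm} we need the colorings $c_i$, and these are provided by the following known results.

\begin{fact}
\label{colorfact}
Let $\sigma$ be an infinite cardinal and $\theta=\sigma^+$.
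\begin{enumerate}
\item (Shelah, Moore; see \cite{rinottod}.) If $\sigma$ is regular, then
$\theta\nrightarrow[\theta;\theta]^2_\theta$.
\item (Todor\v{c}evi\'c; see \cite{acta,handbook}.) If $\sigma$ is singular and has a scale
$(\vec\sigma,\vec f)$ with $\sigma_i\nrightarrow[\sigma_i]^2_{\sigma_i}$ for all $i$, then
$\theta\nrightarrow[\theta]^2_\theta$.
\item (Rinot \cite{rinot}.) If $\sigma$ is singular and $\theta\nrightarrow[\theta]^2_\theta$, then
$\theta\nrightarrow[\theta;\theta]^2_\theta$.
\end{enumerate}
Here $\theta\nrightarrow[\theta]^2_\theta$ is the weakening of $\theta\nrightarrow[\theta;\theta]^2_\theta$ in which
only the case $W_0=W_1$ is required.
\end{fact}

\begin{theorem}
\label{slthm}
Let $\mu$ be a singular strong limit cardinal that is not a limit of weakly inaccessible cardinals. Then
$\mu^+\rightarrow(\mu^+,\gamma)^2$ holds if and only if $\gamma\leq\cf(\mu)+1$.
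\end{theorem}
\begin{proof}
In view of (\ref{er}), we need only prove (\ref{goal}). Fix a regular $\chi<\mu$ such that there are no weakly
inaccessible cardinals in the interval $(\chi,\mu)$. Each regular $\theta$ in this interval is the successor of
either a regular cardinal or a singular cardinal $\sigma>\chi$, and in the latter case $\sigma$ has a scale whose
cardinals all exceed $\chi$. By induction and Fact~\ref{colorfact}, every regular $\theta\in(\chi,\mu)$ satisfies
$\theta\nrightarrow[\theta;\theta]^2_\theta$.

Let $(\vec\mu,\vec f)$ be a narrow scale for $\mu$ with $\mu_0>\chi$. If $\vec\mu$ has the catching property, we are
done by Theorem~\ref{catchthm}. If not, then Lemma~\ref{freelemma} and Proposition~\ref{freeprop} provide a
splitting branch sequence with a capturing family, and we are done by Theorem~\ref{mainthm}.
\end{proof}

The same proof works for any singular strong limit that has a scale with
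$\mu_i\nrightarrow[\mu_i;\mu_i]^2_{\mu_i}$ for all $i$. At $\aleph_\omega$ we can also relax the strong limit
assumption, using the following theorem of Shelah \cite{cardarith} (see also \cite{am}).

\begin{fact}
\label{covfact}
For every $m<\omega$, $\cf([\aleph_\omega]^{\aleph_m},\subs)=\max\pcf\{\aleph_n:m<n<\omega\}$. In particular, this
cardinal is at most $\cf(\prod_{0<n<\omega}\aleph_n,<^*)$.
\end{fact}

\begin{theorem}
\label{omegathm}
Each of the following implies $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},\omega+2)^2$.
\begin{enumerate}
\item There is a free sequence for $\aleph_\omega$.
\item $\cf(\prod_{0<n<\omega}\aleph_n,<^*)>\aleph_{\omega+1}$.
\item $\mathfrak b(\aleph_n)\leq\aleph_{\omega+1}$ for infinitely many $n<\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu=\aleph_\omega$. Every scale for $\mu$ is narrow, and the colorings $c_i$ always exist by
Fact~\ref{colorfact}(1). Under (1), the conclusion therefore follows from Proposition~\ref{freeprop} and
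Theorem~\ref{mainthm}.

Assume (2), and let $\mu_i=\aleph_{i+1}$. If slaloms $S_\xi$ ($\xi<\lambda$) witnessed the catching property for
$\vec\mu$, then the functions $i\mapsto\sup(S_\xi(i)\cap\mu_i)+1$ would be $<^*$-cofinal in
$\prod_{i<\omega}\mu_i$. So the catching property fails, and (1) holds by Lemma~\ref{freelemma}.

Finally, assume that (3) holds and (2) fails. By Fact~\ref{covfact}, each $[\mu]^{\aleph_m}$ has a cofinal subset of
size at most $\lambda$. Taking images under the maps $\pi_\delta$, we get
$\cf([\lambda]^{\aleph_m},\subs)=\lambda$ for all $m$. Let $\vec\mu$ enumerate the uncountable $\aleph_n$ with
$\mathfrak b(\aleph_n)\leq\lambda$. The product $\prod_{i<\omega}\mu_i$ has a $<^*$-cofinal subset of size
$\lambda$, and any $\mu$ of its elements have a $<^*$-upper bound, so it carries a scale $\vec f$. This is a
splitting branch sequence by Lemma~\ref{scalelemma}, and it admits a capturing family by
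Proposition~\ref{boundprop}. Theorem~\ref{mainthm} now applies.
\end{proof}

\begin{corollary}
If $\aleph_\omega$ is a strong limit, then $\aleph_{\omega+1}\nrightarrow(\aleph_{\omega+1},\omega+2)^2$ holds,
and it continues to hold after any forcing that is $\aleph_k$-c.c.\ for some $k<\omega$.
\end{corollary}
\begin{proof}
Such a forcing collapses at most finitely many cardinals, so it does not change $\aleph_\omega$ or
$\aleph_{\omega+1}$. If $\theta$ is regular and $\aleph_k^V<\theta<\aleph_\omega$, then every function from $\theta$
to $\theta$ in the extension is dominated by one from the ground model. Thus
$\mathfrak b(\theta)\leq(2^\theta)^V<\aleph_\omega$ in the extension, and Theorem~\ref{omegathm}(3) applies there.
\end{proof}

Two cases escape our methods. By Theorem~\ref{omegathm}, a model of
$\aleph_{\omega+1}\rightarrow(\aleph_{\omega+1},\omega+2)^2$ would have no free sequence for $\aleph_\omega$, and
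would satisfy $\mathfrak b(\aleph_n)>\aleph_{\omega+1}$ for all but finitely many $n$. By Theorems~\ref{gchthm}
and~\ref{slthm}, a singular strong limit $\mu$ at which (\ref{goal}) fails would be a limit of weakly inaccessible
cardinals with $2^\mu>\mu^+$.

\begin{question}
Can (\ref{goal}) consistently fail in either of these two situations?
\end{question}

\end{document}
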